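\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmx}{Theorem}
\newtheorem{propx}[thmx]{Proposition}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{quex}[thmx]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fin}{\mathrm{FIN}}
\newcommand{\vcyc}{\mathrm{VCYC}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cdfin}{\underline{cd}}
\DeclareMathOperator{\gdfin}{\underline{gd}}
\DeclareMathOperator{\cdvc}{\underline{\underline{cd}}}
\DeclareMathOperator{\gdvc}{\underline{\underline{gd}}}
\DeclareMathOperator{\Comm}{Comm}

\begin{document}

\title{Amalgams over free subgroups and dimensions of groups}
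\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F65, 20E06, 57M07, 55R35}
\keywords{Quasi-isometry classes, amalgamated products, classifying spaces, geometric and cohomological dimensions}

\begin{abstract}
Mart\'inez-Pedroza and S\'anchez Salda\~na proved that each of the conditions
\[
(\underline{\mathrm{cd}},\underline{\mathrm{gd}})=(2,3),\qquad
(\underline{\underline{\mathrm{cd}}},\underline{\underline{\mathrm{gd}}})=(2,3),\qquad
(\mathrm{cd}_{\mathbb Q},\mathrm{cd}_{\mathbb Z})=(2,3)
\]
is satisfied by continuously many pairwise non-quasi-isometric, one-ended, finitely generated groups. We give a short proof that uses no small cancellation theory, relative hyperbolicity or accessibility. Starting from one hyperbolic example, we amalgamate finitely many surface groups to it over free subgroups, and we let the last of these subgroups vary. The construction applies to every finitely presented group.
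\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a group $G$ and a ring $R$, write $\cd_R(G)$ for the cohomological dimension of $G$ over $R$. Write $\cdfin(G)$ and $\gdfin(G)$ for the cohomological and geometric dimensions relative to the family of finite subgroups, and $\cdvc(G)$ and $\gdvc(G)$ for those relative to the family of virtually cyclic subgroups. The definitions are recalled in Section~\ref{sec:dim}. This article gives a simpler proof of the main theorem of Mart\'inez-Pedroza and S\'anchez Salda\~na in~\cite{MPSS24}.

\begin{thmx}[\cite{MPSS24}]\label{thm:main}
For each of the following conditions, there are continuously many pairwise non-quasi-isometric, one-ended, finitely generated groups $G$ that satisfy it.
\begin{enumerate}
\item $\cdfin(G)=2$ and $\gdfin(G)=3$.
\item $\cdvc(G)=2$ and $\gdvc(G)=3$.
\item $\cd_\Q(G)=2$ and $\cd_\Z(G)=3$.
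\end{enumerate}
\end{thmx}

The proof in~\cite{MPSS24}, which is the only earlier one we know, starts from a hyperbolic example and extracts a one-ended example $A$ by Dunwoody's accessibility theorem. It then forms small cancellation quotients of the free products $A\ast B_\alpha$, where the $B_\alpha$ are Bowditch's small cancellation groups~\cite{Bow98}. Most of the work lies in computing the taut loop length spectra of these quotients, and in bounding their dimensions by means of coned-off Cayley complexes and relative hyperbolicity.

We start from the same hyperbolic examples, but we only form amalgamated products. Amalgamating over a free group, even one of infinite rank, does not push the dimension above two. On the other hand, each basis element of that free group contributes an independent relation. Both effects can be read off the Bass--Serre tree.

There are four ingredients. The first one supplies the quasi-isometry classes. If $H$ is a free group with basis $h_1,h_2,\dots$ and $S\subseteq\N=\{1,2,\dots\}$, put
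\[H_S=\langle h_n : n\in S\rangle .\]

\begin{propx}[Section~\ref{sec:qi}]\label{prop:qi}
Let $P$ and $B$ be finitely presented groups with a common free subgroup $H$ with basis $h_1,h_2,\dots$. Then the groups $P\ast_{H_S}B$, for $S\subseteq \N$, fall into continuously many quasi-isometry classes.
\end{propx}

Varying an infinitely generated edge group is an old way to produce many groups. The closest instance we know is due to Chong and Wise~\cite{CW22}, who obtain uncountably many isomorphism types of doubles of a free group. To separate quasi-isometry types we follow Bowditch's idea of placing relators at sparse scales~\cite{Bow98}, although we never need to compute his spectrum. One could also combine Lemma~\ref{lem:short} below with the criterion of Minasyan, Osin and Witzel~\cite[Corollary~1.2]{MOW21}. We give a direct argument.

The second ingredient controls dimensions. A subgroup $H\leq B$ is \emph{malnormal} if $H\cap bHb^{-1}=1$ for every $b\in B\setminus H$. We say that $G$ \emph{has small commensurators} if, for every $g\in G$ of infinite order, the subgroup
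\[\Comm_G\langle g\rangle=\{e\in G : eg^pe^{-1}=g^q \text{ for some } p,q\neq 0\}\]
is virtually cyclic. Hyperbolic groups have this property, since $\Comm_G\langle g\rangle$ preserves the pair of fixed points of $g$ in the boundary, and the stabilizer of that pair is virtually cyclic~\cite[Chapter~8]{GH90}.

\begin{propx}[Section~\ref{sec:dim}]\label{prop:dim}
Let $G=A\ast_H B$, where $H$ is a free group.
\begin{enumerate}
\item For every ring $R$,
\[\cd_R(G)\leq\max\{2,\cd_R(A),\cd_R(B)\},\qquad \cdfin(G)\leq\max\{2,\cdfin(A),\cdfin(B)\}.\]
\item If $H$ is malnormal in $B$, and $A$ and $B$ have small commensurators, then $G$ has small commensurators and $\cdvc(G)\leq \max\{2,\cdfin(G)\}$.
\end{enumerate}
\end{propx}

The factor $B$ will always be the fundamental group $\Sigma$ of the closed orientable surface of genus two. This group acts freely, properly and cocompactly on the hyperbolic plane. So it is hyperbolic and one-ended, and $\cd_R(\Sigma)$ and $\cdfin(\Sigma)$ are at most $2$. The third ingredient provides the edge groups.

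\begin{propx}[Section~\ref{sec:mal}]\label{prop:mal}
The group $\Sigma$ contains a free subgroup $H$ with basis $h_1,h_2,\dots$ such that $H_S$ is malnormal in $\Sigma$ for every $S\subseteq\N$.
\end{propx}

To \emph{attach a surface} to a group $K$ is to form an amalgam $K\ast_C\Sigma$, where $C$ is a free malnormal subgroup of $\Sigma$ that is embedded in $K$ in any way. The last ingredient deals with ends.

\begin{propx}[Section~\ref{sec:ends}]\label{prop:ends}
\leavevmode
\begin{enumerate}
\item An amalgam of two finitely generated one-ended groups over an infinite subgroup is one-ended.
\item Every finitely generated group can be made one-ended by successively attaching a finite, positive number of surfaces over trivial or infinite cyclic subgroups.
\end{enumerate}
\end{propx}

Together, these statements give an embedding theorem.

\begin{thmx}\label{thm:embed}
Every finitely presented group $A$ embeds in continuously many pairwise non-quasi-isometric, one-ended, finitely generated groups $G$ such that
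\begin{enumerate}
\item $\cd_R(G)\leq\max\{2,\cd_R(A)\}$ for every ring $R$,
\item $\cdfin(G)\leq\max\{2,\cdfin(A)\}$, and
\item $\cdvc(G)\leq\max\{2,\cdfin(A)\}$, provided that $A$ has small commensurators.
\end{enumerate}
\end{thmx}

\begin{proof}
Let $P$ be a one-ended group obtained from $A$ as in Proposition~\ref{prop:ends}(2). It is finitely presented, because the edge groups are cyclic. It contains a copy of $\Sigma$, and hence a copy of the group $H$ of Proposition~\ref{prop:mal}. For non-empty $S\subseteq\N$, let
\[G_S=P\ast_{H_S}\Sigma .\]
These groups are finitely generated and contain $A$. They are one-ended by Proposition~\ref{prop:ends}(1), and they fall into continuously many quasi-isometry classes by Proposition~\ref{prop:qi}. Each $G_S$ arises from $A$ by attaching finitely many surfaces, so the three bounds follow by applying Proposition~\ref{prop:dim} to each attachment in turn.
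\end{proof}

The main theorem now follows from the known examples.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
None of the dimensions in the statement increases on passing to a subgroup. Moreover $\gdfin(G)\leq\max\{3,\cdfin(G)\}$ and $\gdvc(G)\leq\max\{3,\cdvc(G)\}$ for every group $G$, by L\"uck and Meintrup~\cite[Theorem~0.1]{LM00}.

By Brady, Leary and Nucinkis~\cite{BLN01} and Fluch and Leary~\cite[Main Theorem]{FL14}, there is a hyperbolic group $A$ with
\[\cdfin(A)=\cdvc(A)=2\quad\text{and}\quad\gdfin(A)=\gdvc(A)=3.\]
Let $G$ be any of the groups that Theorem~\ref{thm:embed} provides for $A$. Then $\cdfin(G)$ and $\cdvc(G)$ are at most $2$, so $\gdfin(G)$ and $\gdvc(G)$ are at most $3$. All four bounds are equalities because $A\leq G$. This proves (1) and (2).

By Bestvina and Mess~\cite[paragraph before Corollary~1.4]{BM91}, there is a hyperbolic group $A'$ with $\cd_\Q(A')=2$ and $\cd_\Z(A')=3$; see also~\cite[Corollary~2.3]{Dra99}. The groups $G$ that Theorem~\ref{thm:embed} provides for $A'$ satisfy $\cd_\Q(G)\leq 2$ and $\cd_\Z(G)\leq 3$. Equality holds because $A'\leq G$. This proves (3).
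\end{proof}

\subsection*{Another consequence}
Theorem~\ref{thm:embed}(1) with $R=\Z$ also recovers the statement of~\cite{MPSS24} on the Eilenberg--Ganea conjecture, by the same argument.

\begin{corx}
A finitely presented group with $\cd_\Z=2$ and $\gd=3$ embeds in continuously many pairwise non-quasi-isometric, one-ended, finitely generated groups with $\cd_\Z=2$ and $\gd=3$.
\end{corx}

\subsection*{A question}
A finitely generated counterexample to the Eilenberg--Ganea conjecture has recently been announced~\cite{OAI26}. We do not use it, but it adds interest to the following question. Finite presentability enters our argument only through Proposition~\ref{prop:qi}.

\begin{quex}
Does Theorem~\ref{thm:embed} hold for every finitely generated group $A$?
\end{quex}

\subsection*{Organization}
Sections~\ref{sec:qi}, \ref{sec:dim}, \ref{sec:mal} and~\ref{sec:ends} prove Propositions~\ref{prop:qi}, \ref{prop:dim}, \ref{prop:mal} and~\ref{prop:ends}, in that order. They rely on Bass--Serre theory~\cite{Ser80}, coverings of graphs, basic homological algebra, and Stallings' theorem on ends. No result of~\cite{MPSS24} or~\cite{Bow98} is assumed.

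\section{Quasi-isometry classes of amalgams over free subgroups}\label{sec:qi}

\subsection{Relations and quasi-isometries}
Let $G$ be a group with a fixed finite generating set $X$. A \emph{relation} of $G$ is a word over $X^{\pm1}$ that represents the identity. A word is a \emph{consequence} of a set of words if it lies in their normal closure in the free group on $X$. We say that $G$ is \emph{$(L,\ell)$-filled} if every relation of length at most $L$ is a consequence of the relations of length at most $\ell$.

Let $\Gamma_\ell(G)$ be the Cayley graph of $G$ with a $2$-cell attached along each edge loop of length at most $\ell$. Then $G$ is $(L,\ell)$-filled if and only if every edge loop of length at most $L$ is null-homotopic in $\Gamma_\ell(G)$. The next lemma is a version of~\cite[Lemma~3]{Bow98}. Its proof is the usual one for the quasi-isometry invariance of finite presentability.

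\begin{lemma}\label{lem:transfer}
Let $G$ and $G'$ be quasi-isometric finitely generated groups. There is an integer $k\geq 1$ such that, for all $L,\ell\geq1$, if $G'$ is $(kL,\ell)$-filled then $G$ is $(L,k\ell)$-filled.
\end{lemma}

\begin{proof}
Choose an integer $c\geq1$ and $c$-Lipschitz maps $\phi\colon G\to G'$ and $\psi\colon G'\to G$ with $d(g,\psi\phi(g))\leq c$ for all $g\in G$. Extend both maps to the Cayley graphs by sending edges to geodesics, and put $k=(c+1)^2$.

Let $\gamma$ be an edge loop of length at most $L$ in the Cayley graph of $G$. Then $\phi\gamma$ has length at most $kL$, so it is null-homotopic in $\Gamma_\ell(G')$. Since $\psi$ extends to a map $\Gamma_\ell(G')\to\Gamma_{k\ell}(G)$, the loop $\psi\phi\gamma$ is null-homotopic in $\Gamma_{k\ell}(G)$. Join each vertex $g$ of $\gamma$ to $\psi\phi(g)$ by a geodesic. An edge of $\gamma$, its image under $\psi\phi$, and two of these geodesics form a loop of length at most $1+c^2+2c=k$. Hence $\gamma$ is homotopic to $\psi\phi\gamma$ in $\Gamma_{k\ell}(G)$.
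\end{proof}

\subsection{Short relations in an amalgam}
Let $P$, $B$ and $H$ be as in Proposition~\ref{prop:qi}, and write $G_S=P\ast_{H_S}B$. Let $\langle X\mid\mathcal R\rangle$ be the disjoint union of finite presentations of $P$ and $B$. For each $n$, choose a word $p_n$ representing $h_n$ in $P$ and a word $b_n$ representing $h_n$ in $B$, and put $r_n=p_nb_n^{-1}$. Then
\[G_S=\langle X\mid \mathcal R,\ r_n\ (n\in S)\rangle .\]
If $n\notin S$ then $h_n\notin H_S$, so $r_n$ is not a relation of $G_S$, by the normal form theorem for amalgams. If $U\subseteq S$, the natural quotient map $G_U\to G_S$ is the identity on $P$ and on $B$.

\begin{lemma}\label{lem:short}
For every $\ell$ there is $m=m(\ell)$ such that, for every $S\subseteq\N$, each relation of $G_S$ of length at most $\ell$ is a relation of $G_{S\cap\{1,\dots,m\}}$.
\end{lemma}

\begin{proof}
The group $H$ embeds in $G_\N$, and only finitely many of its elements lie in the ball of radius $\ell$ about the identity of $G_\N$. Choose $m$ so that they all belong to $H_{\{1,\dots,m\}}$. Given $S$, put $U=S\cap\{1,\dots,m\}$.

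Let $w$ be a non-empty relation of $G_S$ of length at most $\ell$. Cut $w$ into as few subwords $w_1,\dots,w_q$ as possible so that each $w_i$ represents in $G_U$ an element $g_i$ of $P$ or of $B$. Such cuttings exist, since we may cut $w$ into letters.

Suppose that $q\geq2$. By minimality, the $g_i$ alternate between the two factors and none of them lies in $H_U$. Since $g_1\cdots g_q=1$ in $G_S$, the normal form theorem shows that some $g_i$ lies in $H_S$. The word $w_i$ has length at most $\ell$ and represents $g_i$ in $G_\N$ as well. Thus $g_i\in H_S\cap H_{\{1,\dots,m\}}=H_U$, a contradiction.

Therefore $q=1$. As $P$ and $B$ embed in $G_S$, we get $g_1=1$, so $w$ is a relation of $G_U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:qi}]
Define integers $n_1<n_2<\cdots$ and $\ell_1\leq\ell_2\leq\cdots$ recursively. Start with $n_1=1$, let $\ell_i$ be the largest length of a word in $\mathcal R\cup\{r_{n_1},\dots,r_{n_i}\}$, and choose $n_{i+1}>\max\{n_i,m(i\ell_i)\}$. Let $N=\{n_1,n_2,\dots\}$, and for $S\subseteq N$ put $S(i)=S\cap\{n_1,\dots,n_i\}$. By Lemma~\ref{lem:short}, for all $S\subseteq N$ and $i\geq1$,
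\begin{equation}\label{eq:gap}
\text{each relation of $G_S$ of length at most $i\ell_i$ is a relation of $G_{S(i)}$.}
\end{equation}

Let $S,S'\subseteq N$, and suppose that $G=G_S$ and $G'=G_{S'}$ are quasi-isometric. Let $k$ be given by Lemma~\ref{lem:transfer}. We claim that $S\setminus S'$ contains no $n_i$ with $i>k$.

Suppose it does. Then $S'(i)=S'(i-1)$, so the defining relators of $G_{S'(i)}$ have length at most $\ell_{i-1}$. By~\eqref{eq:gap}, the group $G'$ is $(k\ell_i,\ell_{i-1})$-filled. Hence $G$ is $(\ell_i,k\ell_{i-1})$-filled. In particular, the relation $r_{n_i}$ of $G$ is a consequence of relations of $G$ of length at most $k\ell_{i-1}\leq(i-1)\ell_{i-1}$. By~\eqref{eq:gap} these are relations of $G_{S(i-1)}$, and therefore so is $r_{n_i}$. This is impossible because $n_i\notin S(i-1)$, and the claim follows.

By symmetry, $S$ and $S'$ differ in finitely many elements. So each quasi-isometry class contains $G_S$ for at most countably many of the continuously many sets $S\subseteq N$.
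\end{proof}

\section{Proper and virtually cyclic dimensions of amalgams over free subgroups}\label{sec:dim}

Let $\calF$ be either the family $\fin$ of finite subgroups of a group $G$ or the family $\vcyc$ of its virtually cyclic subgroups. The geometric dimension of $G$ relative to $\calF$ is the least dimension of a $G$-CW-complex with stabilizers in $\calF$ in which every member of $\calF$ has a contractible fixed point set.

An \emph{$\calO_\calF G$-module} is a contravariant functor from the category of $G$-sets $G/K$, with $K\in\calF$, to abelian groups. Exactness is checked at each $G/K$ separately, and we write $\pd_\calF$ for projective dimension. A $G$-set $\Omega$ defines the module
\[\Z[\Omega]\colon G/K\longmapsto\Z[\Omega^K],\]
which is projective if all stabilizers of $\Omega$ belong to $\calF$. The one-point $G$-set defines the constant module $\Z$, and the cohomological dimension of $G$ relative to $\calF$ is $\pd_\calF\Z$. It is at most the geometric dimension. In particular, free groups and virtually cyclic groups have $\cdfin\leq 1$, since they act on trees with finite stabilizers.

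We use two standard facts. First, an exact sequence $0\to M'\to M\to M''\to0$ gives
\begin{equation}\label{eq:pd}
\pd_\calF M''\leq\max\{\pd_\calF M,\ 1+\pd_\calF M'\}.
\end{equation}
Second, for any subgroup $K\leq G$,
\begin{equation}\label{eq:ind}
\pd_\fin\Z[G/K]\leq\cdfin(K).
\end{equation}
This holds because induction from $K$ to $G$ is exact, preserves projectives, and sends $\Z$ to $\Z[G/K]$; see~\cite[Section~2]{Sym05}. Both facts have familiar counterparts for $RG$-modules.

\subsection{Groups with small commensurators}
The following lemma is an algebraic form of the coning construction of Juan-Pineda and Leary~\cite{JPL06}. Versions of it appear in~\cite[proof of Theorem~7]{FL14} and~\cite[Section~3]{MPSS24}. The proof below needs no classifying space.

\begin{lemma}\label{lem:vc}
If $G$ has small commensurators, then $\cdvc(G)\leq\max\{2,\cdfin(G)\}$.
\end{lemma}

\begin{proof}
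Let $\Omega$ be the set of commensurability classes of infinite cyclic subgroups of $G$, with $G$ acting by conjugation. The stabilizers are virtually cyclic by hypothesis, so $\Z[\Omega]$ is a projective $\calO_\vcyc G$-module.

An infinite virtually cyclic subgroup $K$ fixes exactly one point of $\Omega$. Indeed, it fixes the class of its own infinite cyclic subgroups. If it fixes the class of $C$, then $K$ and $C$ are infinite subgroups of the virtually cyclic group $\Comm_G C$, so they are commensurable.

For an $\calO_\vcyc G$-module $M$, let $M^\circ$ be the submodule that agrees with $M$ at $G/K$ for finite $K$ and vanishes for infinite $K$. Extension by zero from $\calO_\fin G$-modules to $\calO_\vcyc G$-modules is exact. It also preserves projectives, since it commutes with direct sums and sends $\Z[G/K]$ to $\Z[G/K]$ for finite $K$. Together with~\eqref{eq:ind}, applied to each orbit of $\Omega$, this gives
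\[\pd_\vcyc\Z^\circ\leq\cdfin(G)\quad\text{and}\quad\pd_\vcyc\Z[\Omega]^\circ\leq1.\]
Let $\varepsilon\colon\Z[\Omega]\to\Z$ be the augmentation, and consider the sequence
\[0\longrightarrow\Z[\Omega]^\circ
\xrightarrow{\ u\mapsto(u,-\varepsilon u)\ }\Z[\Omega]\oplus\Z^\circ
\xrightarrow{\ (u,n)\mapsto\varepsilon u+n\ }\Z\longrightarrow0 .\]
At $G/K$ with $K$ finite it is split exact. At $G/K$ with $K$ infinite it is exact because $\Omega^K$ is a single point. The lemma follows from~\eqref{eq:pd}.
\end{proof}

\begin{lemma}\label{lem:two}
Let $G=A\ast_HB$ with $H$ malnormal in $B$. Then a non-trivial element of $G$ fixes at most one vertex of type $A$ in the Bass--Serre tree. Equivalently, $A$ is malnormal in $G$.
\end{lemma}

\begin{proof}
An element that fixes two vertices of type $A$ fixes two distinct edges at some vertex of type $B$. It is therefore conjugate into $H\cap bHb^{-1}=1$ for some $b\in B\setminus H$.
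\end{proof}

\subsection{Proof of Proposition~\ref{prop:dim}}

\begin{proof}
Let $T$ be the Bass--Serre tree of $G=A\ast_HB$.

(1) For every finite $K\leq G$, the fixed point set $T^K$ is a non-empty tree. The augmented chain complexes of these trees form an exact sequence of $\calO_\fin G$-modules
\[0\longrightarrow\Z[G/H]\longrightarrow\Z[G/A]\oplus\Z[G/B]\longrightarrow\Z\longrightarrow0.\]
Since $\cdfin(H)\leq1$, the bound on $\cdfin(G)$ follows from~\eqref{eq:pd} and~\eqref{eq:ind}. The bound on $\cd_R(G)$ follows in the same way from the augmented chain complex of $T$ over $R$, since $\cd_R(H)\leq 1$.

(2) Let $g\in G$ have infinite order and let $E=\Comm_G\langle g\rangle$. By Lemma~\ref{lem:vc}, it suffices to show that $E$ is virtually cyclic.

If $g$ fixes no vertex of $T$, then all its non-trivial powers have the same axis, so $E$ preserves this line. By Lemma~\ref{lem:two} it acts faithfully on the line. Thus $E$ embeds in the infinite dihedral group.

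If $g$ fixes a vertex, let $Y$ be the set of points of $T$ that are fixed by some non-trivial power of $g$. This set is non-empty and $E$-invariant. Any two of its points are fixed by a common non-trivial power of $g$. So $Y$ is a subtree, and by Lemma~\ref{lem:two} it has at most one vertex of type $A$. If it has none, then it is a single vertex of type $B$. In either case $E$ fixes a vertex. Hence $E$ is the commensurator of $\langle g\rangle$ in a conjugate of $A$ or of $B$, and it is virtually cyclic by hypothesis.
\end{proof}

\section{Malnormal free subgroups of a surface group}\label{sec:mal}

We use Stallings' description of subgroups of free groups by immersed graphs~\cite{Sta83}.

\begin{proof}[Proof of Proposition~\ref{prop:mal}]
Write $\Sigma=F\ast_{[x,y]=[z,t]}F'$, where $F$ is free on $x,y$ and $F'$ is free on $z,t$. The element $[z,t]$ is not a proper power, so it generates a malnormal subgroup of $F'$. By Lemma~\ref{lem:two}, $F$ is malnormal in $\Sigma$. Since malnormality is transitive, it suffices to work in $F$. Put
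\[h_n=x^ny^nx^n\qquad(n\geq1).\]

For $S\subseteq\N$, build a labelled graph $\Theta_S$ as follows. Take a line with vertex set $\Z$ and an $x$-edge from $i$ to $i+1$ for each $i$. For each $n\in S$, add a directed arc from $n$ to $-n$ made of $n$ edges labelled $y$. Every vertex has at most one incoming and one outgoing edge with each label. So by attaching trees to $\Theta_S$ we obtain a covering of the rose with petals $x$ and $y$. The group $\pi_1(\Theta_S,0)$ has a basis with one loop for each arc, and these loops are labelled $h_n$, $n\in S$. Taking $S=\N$, we see that the $h_n$ freely generate a subgroup $H$. In general, the covering is the one that corresponds to $H_S$.

The vertices of this covering are the cosets $H_Sg$, and an element $w\in F$ labels a closed path at $H_Sg$ exactly when $w\in g^{-1}H_Sg$. We must therefore show that a non-trivial $w$ labels a closed path at no more than one vertex. This property is unchanged if we conjugate or invert $w$. So we may take $w$ cyclically reduced, and then every closed path labelled $w$ lies in $\Theta_S$.

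Suppose there is such a path. It is not contained in the line, so it crosses an arc. It enters and leaves that arc along $x$-edges, because each vertex of the line meets at most one $y$-edge of $\Theta_S$. After a cyclic permutation and possibly an inversion, we thus have $w=y^nu$, where $n\geq1$ and the first and last letters of $u$ belong to $\{x,x^{-1}\}$. Now any closed path labelled $w$ begins with a path labelled $y^n$ that has both endpoints on the line. The only such path in $\Theta_S$ is the arc from $n$ to $-n$. Hence the closed path starts at the vertex $n$.
\end{proof}

\section{One-ended amalgams with surface groups}\label{sec:ends}

All actions on trees in this section are without inversions. By Stallings' theorem~\cite{Sta71}, an infinite finitely generated group is one-ended if and only if it fixes a vertex whenever it acts on a tree with finite edge stabilizers. In such an action, an infinite subgroup fixes at most one vertex.

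We also use Serre's lemma~\cite[I.6.5, Corollary~2]{Ser80}: if a group generated by $a_1,\dots,a_m$ acts on a tree, and each $a_i$ and each $a_ia_j$ fixes a vertex, then the whole group fixes a vertex.

\begin{proof}[Proof of Proposition~\ref{prop:ends}]
(1) Let the amalgam act on a tree with finite edge stabilizers. Each factor fixes a vertex. The infinite amalgamated subgroup fixes both of these vertices, so they coincide, and the amalgam fixes that vertex.

(2) Let $A$ be finitely generated. First attach a surface over the trivial subgroup, and let $a_1,\dots,a_m$ generate $A_0=A\ast\Sigma$. Let $g_1,\dots,g_q$ be the elements of infinite order among the $a_i$ and the $a_ia_j$. For $s=1,\dots,q$, let
\[A_s=A_{s-1}\ast_{g_s=h_1}\Sigma_s,\]
where $\Sigma_s$ is a new copy of $\Sigma$ and $\langle h_1\rangle$ is the malnormal infinite cyclic subgroup given by Proposition~\ref{prop:mal}. The group $P=A_q$ is infinite and finitely generated.

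Let $P$ act on a tree with finite edge stabilizers. Each $\Sigma_s$ is one-ended, so it fixes a vertex $v_s$. Thus every $g_s$ fixes a vertex, as does every element of finite order. By Serre's lemma, $A_0$ fixes a vertex $v$. The element $g_s$ has infinite order and fixes both $v$ and $v_s$, so $v_s=v$. Since $A_0$ and the $\Sigma_s$ generate $P$, the group $P$ fixes $v$. Therefore $P$ is one-ended.
\end{proof}

\end{document}
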